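\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
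\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Graded formality and the cover principle]
{Graded formality over arbitrary fields\\ and a converse to the cover principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\k$ be a field and $\CC$ an abelian group. We show that every formal $\CC$-graded DGA over $\k$
is formal as a graded DGA, unless $\k$ has characteristic $p>0$ and $\CC$ has an element of order $p$.
In that case there is always a commutative counterexample. This gives the exact range of a theorem that
Suciu proved in characteristic zero, under a hypothesis on the characters of $\CC$.

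Suciu deduced that the finite abelian covers of a strongly formal space are formal, and left open
whether the converse holds for smooth quasi-projective varieties. We prove it for all normal complex
varieties. In characteristic $p$ we prove both implications, with covers of degree prime to $p$, for
every finite complex. As an application, every normal projective surface is strongly formal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The cochains of a space, with coefficients in all of its rank-one local systems, form an algebra graded
by the character group. The cochains of a finite abelian cover are the part of this algebra lying over a
finite subgroup. Suciu \cite{Suciu} showed that formality passes from the whole algebra to these parts,
by way of a general theorem on group-graded algebras in characteristic zero. He left two problems open:
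whether that theorem has a modular version, and whether, for algebraic varieties, formality passes back
from the parts to the whole. This paper settles both. Theorem~\ref{thmx:graded} determines all the pairs
of a field and an abelian group for which formality implies graded formality, and
Theorem~\ref{thmx:cover} turns the implication for covers into an equivalence.

\subsection{Graded formality}
\label{subsec:intro-graded}
Let $A=\bigoplus_{\rho\in\CC}A_\rho$ be a differential graded algebra (DGA) over a field $\k$, with an
additional grading by an abelian group $\CC$. Thus each $A_\rho$ is a subcomplex, and
$A_\rho A_\sigma\subseteq A_{\rho\sigma}$. We call a map \emph{homogeneous} if it preserves
$\CC$-degrees. The algebra $A$ is \emph{formal} if a zigzag of quasi-isomorphisms of DGAs connects it to
its cohomology, and \emph{$\CC$-graded formal} if there is such a zigzag of homogeneous maps. For a
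subgroup $\DD\subseteq\CC$ we write $A_\DD=\bigoplus_{\rho\in\DD}A_\rho$.

According to \cite[Thm.~5.5]{Suciu}, the two notions agree for commutative DGAs (CDGAs) when $\k$ has
characteristic zero and the characters $\CC\to\k^\ast$ separate the points of $\CC$. Over $\Q$, the
second hypothesis already excludes $\CC=\Z/3$. The modular case is raised in \cite[Rem.~5.7]{Suciu}. In
positive characteristic the cochains of a space are associative but not strictly commutative, so we
formulate the answer for DGAs.

\begin{theoremx}[see Theorem~\ref{thm:graded} and Proposition~\ref{prop:example}]
\label{thmx:graded}
For a field $\k$ and an abelian group $\CC$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt]
\item \label{A1} Either $\k$ has characteristic zero, or it has characteristic $p>0$ and $\CC$ has no
element of order $p$.
\item \label{A2} Every formal $\CC$-graded DGA over $\k$ is $\CC$-graded formal.
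\item \label{A3} For every formal $\CC$-graded DGA $A$ over $\k$ and every subgroup $\DD\subseteq\CC$,
the DGA $A_\DD$ is formal.
\end{enumerate}
In characteristic zero, \ref{A2} and \ref{A3} also hold in the category of CDGAs. When \ref{A1} fails,
there is a $\CC$-graded CDGA $A$, formal as a CDGA, such that $A_{\one}$ is not formal even as a DGA.
\end{theoremx}

\noindent There is no finiteness assumption on $A$ or $\CC$, and $\k$ may be finite or imperfect.

\subsection{Strong formality and finite abelian covers}
\label{subsec:intro-cover}
Let $X$ be a connected space with the homotopy type of a finite CW-complex, and let $\k$ be
algebraically closed. We say that $X$ is \emph{strongly formal over $\k$} if the DGA
\[
\bar C^\bullet(X;\k)=\bigoplus_{\rho\colon\pi_1(X)\to\k^\ast}C^\bullet(X;\k_\rho)
\]
is formal. For $\k=\C$ this is the strong formality of Kohno and Pajitnov \cite[Def.~6.2]{KP}. The
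\emph{cover principle} \cite[Prop.~6.1]{Suciu} says that it forces every finite abelian cover of $X$ to
be formal. The converse is false for a certain fibered $3$-manifold \cite[Prop.~6.12]{Suciu}, and the
case of smooth quasi-projective varieties is left open immediately after that example.

\begin{theoremx}[see Theorem~\ref{thm:cover}]
\label{thmx:cover}
Suppose that $\k$ has positive characteristic, or that $X$ is homotopy equivalent to a normal complex
algebraic variety. Then $X$ is strongly formal over $\k$ if and only if every connected finite abelian
cover of $X$ whose degree is invertible in $\k$ is formal over $\k$.
\end{theoremx}

\noindent In particular, a normal complex variety is strongly formal in the sense of Kohno and Pajitnov
exactly when all of its finite abelian covers are formal. These covers are again varieties, so formality
theorems with constant coefficients now yield strong formality. In this way we find that normal
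projective surfaces, and projective varieties with quotient singularities, are strongly formal
(Corollary~\ref{cor:singular}). For an arbitrary finite complex, a failure of strong formality over $\C$
is still detected by finite abelian covers, modulo all but finitely many primes
(Corollary~\ref{cor:modp}).

\subsection{Methods and earlier work}
\label{subsec:earlier}
As in \cite{Suciu}, we express formality by an isotopy of minimal models, and make the isotopy
homogeneous one arity at a time. In characteristic zero each correction is an exponential. This part of
Theorem~\ref{thmx:graded} is a routine use of the obstruction theory of Halperin and Stasheff \cite{HS},
in the manner of \cite{Manetti,Saleh}. The difficulty lies in characteristic $p$. There, the obstruction
classes of Kaledin \cite{Kaledin}, as extended by Emprin \cite{Emprin24}, detect formality up to order
$n$ under the assumption that $n!$ is invertible, and descent of formality along an extension of scalars
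can fail \cite[Prop.~3.21]{Emprin26}.

We replace the exponential by three devices, each adapted from a classical one. A triangular
factorization, modeled on the Birkhoff factorization and on the open cell of an algebraic group
\cite[\S2.1]{CGP}, deals with the torsion-free quotient of $\CC$. A coprime averaging, as in the
Schur--Zassenhaus theorem, deals with the torsion subgroup, after adjoining roots of unity. A form of the
additive Hilbert Theorem~90 then removes the roots of unity.

For Theorem~\ref{thmx:cover}, we show that the failure of strong formality is recorded by constructible
subsets of the powers of the character group, and that such a subset contains a torsion point unless it
is empty. That naturally defined sets of rank-one local systems on a variety are governed by their
torsion points is an idea of Simpson \cite{Simpson}, developed by Budur and Wang \cite{BW}. We use its
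$\ell$-adic form, a theorem of Esnault and Kerz \cite{EK}, together with $\ell$-adic cochain algebras of
the kind introduced by Deligne \cite[\S5]{Deligne}.

\subsection{Organization and notation}
Section~\ref{sec:setup} translates formality into the language of isotopies,
\S\ref{sec:graded} proves Theorem~\ref{thmx:graded}, \S\ref{sec:cover} proves
Theorem~\ref{thmx:cover}, and \S\ref{sec:appl} gives the applications. Complexes are $\Z$-graded, DGAs
are unital, and $\one$ is the identity of $\CC$. A variety is a reduced separated scheme of finite type
over $\C$, and its homotopy type is that of its space of complex points.

\section{Minimal models and isotopies}
\label{sec:setup}

This section recalls the description of formality by isotopies (\S\ref{subsec:isotopies}), and isolates
the induction on arity that will be used three times in \S\ref{sec:graded} (\S\ref{subsec:approx}).

\subsection{The isotopy group}
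\label{subsec:isotopies}
Let $A$ be a $\CC$-graded DGA over $\k$, with cohomology $H$. Let $V=sH$ be the suspension of $H$, and
let $B=\bigoplus_{j\ge1}V^{\otimes j}$ be the tensor coalgebra. Homotopy transfer along a homogeneous
contraction of $A$ onto $H$ gives the minimal $A_\infty$-model of $A$. It is a homogeneous coderivation
$b$ of $B$ of square zero, with components $b_j\colon V^{\otimes j}\to V$, where $b_1=0$ and $b_2$ is the
suspended product. We write $\beta$ for the coderivation whose only component is $b_2$.

Let $K$ be a commutative $\k$-algebra. An \emph{isotopy over $K$} is a $K$-linear coalgebra endomorphism
$g$ of $B\otimes K$, of cohomological degree zero, whose linear part is the identity. It is freely
determined by its components $g_j\colon V^{\otimes j}\to V\otimes K$ with $j\ge2$. The isotopies form a
group $\GG(K)$, and we put
\[
\TT(K)=\{g\in\GG(K): g\beta=bg\},\qquad \ZZ(K)=\{s\in\GG(K): s\beta=\beta s\}.
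\]
If $g,g'\in\TT(K)$ and $s\in\ZZ(K)$, then $gs\in\TT(K)$ and $g^{-1}g'\in\ZZ(K)$.

A linear map $f$ between $\CC$-graded spaces is a pointwise finite sum $\sum_\sigma f^\sigma$, where
$f^\sigma$ multiplies degrees by $\sigma$. It is \emph{supported} on a subgroup $\DD$ if $f^\sigma=0$ for
$\sigma\notin\DD$. We write $\TT^\DD(K)$ and $\ZZ^\DD(K)$ for the elements of $\TT(K)$ and $\ZZ(K)$
supported on $\DD$. Thus $\TT^{\one}(K)$ consists of the homogeneous elements of $\TT(K)$.

\begin{lemma}
\label{lem:dictionary}
The DGA $A$ is formal if and only if $\TT(\k)\ne\emptyset$, and it is $\CC$-graded formal if and only if
$\TT^{\one}(\k)\ne\emptyset$.
\end{lemma}

\begin{proof}
This is the theory of minimal models of Kadeishvili \cite{Kadeishvili}. It is developed in
\cite[Ch.~1]{LH} over any field and in any semisimple monoidal Grothendieck category, so it applies both
to vector spaces and to $\CC$-graded vector spaces. A zigzag between $H$ and $A$ gives an isomorphism
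$(B,\beta)\to(B,b)$. Its linear part is an algebra automorphism of $H$, and composing with the inverse of
that automorphism gives an isotopy. Conversely, an element of $\TT(\k)$ gives an
$A_\infty$-quasi-isomorphism from $H$ to $A$. The bar--cobar resolution $R$ of $H$ turns it into a zigzag
$H\leftarrow R\to A$ of algebras without unit.

To restore the units, let $M$ be the two-sided bar construction of $H$ and $A$ over the unitalization
$\k\oplus R$, and let $z=1[\,]1\in M$. The cohomology algebra of $\k\oplus R$ is the product $\k\times H$,
so the Eilenberg--Moore spectral sequence shows that multiplication by $z$ gives quasi-isomorphisms
$H\to M\leftarrow A$. The triangular algebra $H\oplus M[-1]\oplus A$, with differential $d+[z,-]$, is then
a unital DGA whose projections onto $H$ and $A$ are quasi-isomorphisms. All these maps are homogeneous
when the isotopy is.
\end{proof}

\noindent In characteristic zero the lemma holds for CDGAs, provided that one uses $C_\infty$-isotopies,
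those whose components vanish on shuffle products. This is contained in the proof of
\cite[Thm.~5.5]{Suciu}, where the hypothesis on characters serves only to make the isotopy homogeneous.

\subsection{Successive approximation}
\label{subsec:approx}
For $n\ge2$, let $\GG_n(K)$ be the group of isotopies $s$ with $s_j=0$ for $2\le j<n$, and put
$\ZZ^\DD_n(K)=\ZZ^\DD(K)\cap\GG_n(K)$. For $g\in\GG(K)$ and $s\in\GG_n(K)$ we have
\begin{equation}
\label{eq:leading}
(gs)_j=g_j\quad(j<n),\qquad (gs)_n=g_n+s_n .
\end{equation}
Hence $s\mapsto s_n$ is a homomorphism on $\GG_n(K)$. Moreover, if $g$ and $g'$ agree in arities less
than $n$, then $g^{-1}g'\in\GG_n(K)$ and $(g^{-1}g')_n=g'_n-g_n$.

\begin{lemma}
\label{lem:approx}
Let $P$ denote an additive idempotent operator on each of the spaces $\Hom(V^{\otimes n},V\otimes K)$.
Suppose that $\TT^\DD(K)\ne\emptyset$, and that the following holds for every $n\ge2$.
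\begin{itemize}[leftmargin=2.2em]
\item[$(\ast)$] If $g\in\TT^\DD(K)$ and $Pg_j=g_j$ for $2\le j<n$, then there is $s\in\ZZ_n^\DD(K)$ with
$s_n=Pg_n-g_n$.
\end{itemize}
Then some $g\in\TT^\DD(K)$ satisfies $Pg_j=g_j$ for all $j\ge2$.
\end{lemma}

\begin{proof}
For $n=2,3,\dots$ in turn, replace $g$ by $gs$, with $s$ as in $(\ast)$. By \eqref{eq:leading}, this
replaces $g_n$ by $Pg_n$ and does not change the earlier components. So each component stabilizes. The
limit lies in $\TT^\DD(K)$, since on a given word the equation $g\beta=bg$ involves only finitely many
components.
\end{proof}

\section{Graded formality over an arbitrary field}
\label{sec:graded}

We keep the notation of \S\ref{sec:setup}. Characteristic zero is treated in \S\ref{subsec:char0}. The
factorization argument, valid in every characteristic, is in \S\ref{subsec:birkhoff}, and the averaging
arguments in characteristic $p$ are in \S\ref{subsec:charp}. The counterexample of
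\S\ref{subsec:example} completes the proof of Theorem~\ref{thmx:graded}.

\subsection{Characteristic zero}
\label{subsec:char0}

\begin{lemma}
\label{lem:char0}
If $\k$ has characteristic zero and $\TT(\k)\ne\emptyset$, then $\TT^{\one}(\k)\ne\emptyset$. The same
holds for $C_\infty$-isotopies when $A$ is commutative.
\end{lemma}

\begin{proof}
We check $(\ast)$ with $K=\k$, $\DD=\CC$, and $Pf=f^{\one}$. For $f\colon V^{\otimes n}\to V$ of degree
zero, put
\[
\partial f=b_2(f\otimes\id+\id\otimes f)-f\beta\colon V^{\otimes(n+1)}\to V .
\]
Since $b_2$ is homogeneous, $\partial$ commutes with $P$. The equation $bg=g\beta$ in arity $n+1$
expresses $\partial g_n$ through the $b_i$ and the $g_j$ with $j<n$, so $\partial g_n$ is homogeneous.
Hence $v=Pg_n-g_n$ satisfies $\partial v=0$, which says that the coderivation $\hat v$ with sole
component $v$ commutes with $\beta$. As $\hat v$ lowers the length of words, $s=\exp(\hat v)$ is defined,
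and it is the required isotopy. If $g_n$ vanishes on shuffle products, then so does $v$, and $s$ is a
$C_\infty$-isotopy.
\end{proof}

\subsection{Triangular factorization}
\label{subsec:birkhoff}
The two parts of the next lemma have the same proof. The second will be needed in \S\ref{sec:cover}.

\begin{lemma}
\label{lem:birkhoff}
Let $\k$ be any field.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{b1} If $\TT(\k)\ne\emptyset$ and $\DD$ is the torsion subgroup of $\CC$, then
$\TT^\DD(\k)\ne\emptyset$.
\item \label{b2} If $\k$ is algebraically closed and $\TT^{\one}(K)\ne\emptyset$ for some field extension
$K$ of $\k$, then $\TT^{\one}(\k)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~\ref{b1}, choose a total order on the torsion-free abelian group $\CC/\DD$, compatible with the
group law. Let $\EE$ be the algebra of linear endomorphisms of $B$. Let $\EE^-$, $\EE^0$, and $\EE^+$
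consist of those that strictly lower, preserve, and strictly raise the degree in $\CC/\DD$.

In case~\ref{b2}, let $\Lambda$ be an ordered $\Q$-vector space whose dimension is at least the
transcendence degree of $K/\k$. The field $\k((\Lambda))$ of Hahn series is algebraically closed
\cite{MacLane}, and its transcendence degree is at least $\dim\Lambda$. So $K$ embeds in it over $\k$,
and we may assume that $K=\k((\Lambda))$. Then $K=K^-\oplus\k\oplus K^+$, where $K^-$ and $K^+$ consist of
the series with only negative and only positive exponents. Let $\EE$ be the algebra of homogeneous
$K$-linear endomorphisms of $B\otimes K$. Let $\EE^-$, $\EE^0$, and $\EE^+$ consist of those that map $B$
into $B\otimes K^-$, into $B$, and into $B\otimes K^+$.

In both cases $\EE=\EE^-\oplus\EE^0\oplus\EE^+$, the subalgebra $\EE^0$ contains $b$ and $\beta$, and
$\EE^\pm$ is an ideal of the subalgebra $\EE^0\oplus\EE^\pm$. The components of an isotopy in $\EE$
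decompose in the same way, into parts of type $-$, $0$, and $+$. An isotopy $h$ is a sum of tensor
products of its components, and $h^{-1}=\sum_{i\ge0}(1-h)^i$, the sum being finite on each word. So if
all $h_j$ with $j\ge2$ have type $\pm$, then $h$ and $h^{-1}$ lie in $1+\EE^\pm$; if they all have type
$0$, then $h$ and $h^{-1}$ lie in $\EE^0$.

Let $g\in\EE$ be an isotopy with $g\beta=bg$. We can write $g=g^+g^0g^-$, with isotopies $g^+$, $g^0$,
$g^-$ of the three types. Indeed, the component of arity $n$ of such a product is $g^+_n+g^0_n+g^-_n$
plus an expression in components of lower arity, and this determines the three factors inductively. The
equation $g\beta=bg$ becomes
\[
(g^0g^-)\,\beta\,(g^0g^-)^{-1}=(g^+)^{-1}\,b\,g^+ .
\]
The left side lies in $g^0\beta(g^0)^{-1}+\EE^-$, and the right side in $b+\EE^+$. Comparing the parts in
$\EE^0$ gives $g^0\beta=bg^0$. So $g^0$ is the required isotopy.
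\end{proof}

\subsection{Averaging in characteristic \texorpdfstring{$p$}{p}}
\label{subsec:charp}
In the next three lemmas, $\k$ has characteristic $p>0$, and $K$ is the ring $\k\otimes_{\F_p}\Fb$. Call
a set $S$ of isotopies over $K$ \emph{locally finite} if $\{sx:s\in S\}$ is finite for every $x\in B$,
and hence for every $x\in B\otimes K$. The first lemma allows us to average over infinite groups.

\begin{lemma}
\label{lem:compact}
Let $S\subseteq\ZZ^\DD_n(K)$ be locally finite, and let $v\colon V^{\otimes n}\to V\otimes K$ be a linear
map. Suppose that, on every finite subset of $V^{\otimes n}$, the map $v$ agrees with some
$\F_p$-linear combination of the maps $s_n$ with $s\in S$. Then $v=s_n$ for some $s\in\ZZ^\DD_n(K)$.
\end{lemma}

\begin{proof}
Let $x\in B\otimes K$. Each operator $s-1$ with $s\in S$ lowers the length of words. By local finiteness,
only finitely many elements are obtained from $x$ by applying a product of such operators. These
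elements, $x$ included, span a finite $\F_p$-vector space that is stable under $S$, and therefore under
the group $G$ generated by $S$. So every orbit $Gx$ is finite, and the closure $\overline G$ of $G$ in
$\prod_xGx$ is compact. Membership in $\ZZ^\DD_n(K)$ is defined by conditions that each involve finitely
many values of a map, so $\overline G\subseteq\ZZ^\DD_n(K)$.

For a finite subset of $V^{\otimes n}$, the elements $s\in\overline G$ with $s_n=v$ on that subset form a
closed set. It is nonempty by hypothesis, since $s\mapsto s_n$ is a homomorphism. By compactness, these
closed sets have a common point.
\end{proof}

\begin{lemma}
\label{lem:torsion}
Let $\DD\subseteq\CC$ be a torsion subgroup with no element of order $p$. If $\TT^\DD(K)\ne\emptyset$,
then $\TT^{\one}(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
We check $(\ast)$ with $Pf=f^{\one}$. A character $\chi\colon\CC\to\Fb^{\,\ast}$ defines a coalgebra
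automorphism of $B\otimes K$, acting by $\chi(\sigma)$ in degree $\sigma$. This automorphism commutes
with $b$ and $\beta$. Conjugation by it, $\theta_\chi f=\sum_\sigma\chi(\sigma)f^\sigma$, therefore
preserves $\TT^\DD(K)$.

Let $g\in\TT^\DD(K)$ be homogeneous in arities less than $n$, and let $S$ be the set of all
$g^{-1}\theta_\chi(g)$. These isotopies lie in $\ZZ^\DD_n(K)$, and their components of arity $n$ are the
maps $\theta_\chi g_n-g_n$. For a given $x$, only finitely many $g^\sigma x$ are nonzero, and the
corresponding $\sigma$ have finite order. So $\theta_\chi(g)x$ takes finitely many values, and $S$ is
locally finite.

Given a finite subset of $V^{\otimes n}$, choose a finite subgroup $\Delta\subseteq\DD$ such that
$g_n^\sigma$ vanishes on that subset for $\sigma\notin\Delta$. Its order $N$ is prime to $p$, so $\Delta$
has $N$ characters with values in $\Fb^{\,\ast}$. As this group is divisible, they extend to characters
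$\chi_1,\dots,\chi_N$ of $\CC$. By orthogonality,
\[
Pg_n-g_n=\frac1N\sum_{i=1}^N(\theta_{\chi_i}g_n-g_n)
\]
on the given subset. Lemma~\ref{lem:compact} now gives $(\ast)$, and Lemma~\ref{lem:approx} concludes
the proof.
\end{proof}

To return from $K$ to $\k$ we use, for the first time in this subsection, that $\beta$ has a single
component. For $\lambda\in\Fb^{\,\ast}$, let $\delta_\lambda$ be the coalgebra automorphism of
$B\otimes K$ that acts by $\lambda^j$ on words of length $j$. Then
$\delta_\lambda^{-1}\beta\delta_\lambda=\lambda\beta$. So the \emph{dilation}
$s\mapsto\delta_\lambda^{-1}s\delta_\lambda$ preserves $\ZZ^\DD_n(K)$. It multiplies $s_n$ by
$\lambda^{n-1}$, which can be any element of $\Fb^{\,\ast}$.

\begin{lemma}
\label{lem:frobenius}
If $\TT^{\one}(K)\ne\emptyset$, then $\TT^{\one}(\k)\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose an $\F_p$-linear map $\tau\colon\Fb\to\F_p$ with $\tau(1)=1$, and let $\varphi$ be the Frobenius
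automorphism of $\Fb$. Both extend $\k$-linearly to $K$, and so they act on the values of maps
$V^{\otimes n}\to V\otimes K$. Since $b$ and $\beta$ are defined over $\k$, the action of $\varphi$
preserves $\TT^{\one}(K)$. A component is fixed by $\tau$ exactly when it is defined over $\k$. It
therefore suffices to check $(\ast)$ with $\DD=\{\one\}$ and $P=\tau$.

For $j\ge1$, let $F_j\subset\Fb$ be the subfield of degree $j!$. There is a unique $a_j\in F_j$ such that
$\tau(y)=\Tr_{F_j/\F_p}(a_jy)$ for all $y\in F_j$. We have $a_1=1$, $a_j\ne0$, and
$\Tr_{F_{j+1}/F_j}(a_{j+1})=a_j$. Consider the operators
$\tau_j=\sum_{0\le i<j!}\varphi^i(a_j)\,\varphi^i$ on $K$. Then $\tau_1=\id$, and $\tau_j$ agrees with
$\tau$ on $\k\otimes F_j$. Writing $i'$ for the remainder of $i$ modulo $j!$, the trace relation gives
\begin{equation}
\label{eq:telescope}
\tau_{j+1}-\tau_j=\sum_{0\le i<(j+1)!}\varphi^i(a_{j+1})\,(\varphi^i-\varphi^{i'}).
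\end{equation}

Let $g\in\TT^{\one}(K)$ be defined over $\k$ in arities less than $n$. For $j\ge1$ and $0\le i<(j+1)!$,
the isotopy $\varphi^{i'}(g)^{-1}\varphi^i(g)$ lies in $\ZZ^{\one}_n(K)$. A suitable dilation
$s^{(i,j)}$ of it satisfies
\[
s^{(i,j)}_n=\varphi^i(a_{j+1})\,(\varphi^i-\varphi^{i'})g_n .
\]
By \eqref{eq:telescope}, the sum of these maps over all $i$ and all $j<J$ is $\tau_Jg_n-g_n$. On a given
finite subset of $V^{\otimes n}$, this agrees with $\tau g_n-g_n$ when $J$ is large.

It remains to see that the set of all $s^{(i,j)}$ is locally finite, so that Lemma~\ref{lem:compact}
applies. Let $x\in V^{\otimes m}$. For large $j$ we have $gx\in B\otimes_{\F_p}F_j$, and then
$\varphi^i(g)x=\varphi^{i'}(g)x$ for every $i$. As $x$ is an eigenvector of every $\delta_\lambda$, it
follows that $s^{(i,j)}x=x$. So all but finitely many of the $s^{(i,j)}$ fix $x$.
\end{proof}

\begin{theorem}
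\label{thm:graded}
Let $\k$ be a field and $\CC$ an abelian group, with no element of order $p$ if $\k$ has characteristic
$p>0$. If a $\CC$-graded DGA $A$ over $\k$ is formal, then it is $\CC$-graded formal, and $A_\DD$ is
formal for every subgroup $\DD\subseteq\CC$. In characteristic zero the same holds in the category of
CDGAs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dictionary}, we know that $\TT(\k)\ne\emptyset$ and must show that
$\TT^{\one}(\k)\ne\emptyset$. In characteristic zero this is Lemma~\ref{lem:char0}. In characteristic
$p$, Lemma~\ref{lem:birkhoff}\ref{b1} gives an element of $\TT(\k)$ supported on the torsion subgroup of
$\CC$. Extend scalars to $\k\otimes_{\F_p}\Fb$, and apply Lemmas~\ref{lem:torsion}
and~\ref{lem:frobenius}. Finally, a homogeneous zigzag restricts to the parts over any subgroup.
\end{proof}

\subsection{Gradings with \texorpdfstring{$p$}{p}-torsion}
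\label{subsec:example}
The counterexample comes from the identity $x^p-u^{2p}=(x-u^2)^p$. If $x$ and $u$ have weights $1$ and
$0$ in $\Z/p$, then this polynomial is homogeneous, while its $p$-th root is not.

\begin{proposition}
\label{prop:example}
Over every field $\k$ of characteristic $p>0$ there is a connected CDGA of finite type, graded by $\Z/p$,
which is formal as a CDGA, and whose part of weight $0$ is not formal as a DGA.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebra.} Let $M$ be the free $\k[u]$-module on $e_0,\dots,e_{p-1}$, and put
$e_p=u^pe_0$. Make $M$ a $\k[x,u]$-module by
\[
xe_j=ue_{j+1}\qquad(0\le j<p).
\]
Let $W$ be the space spanned by the dual basis vectors $(u^ae_j)^\ast$, with $a\ge0$ and $0\le j<p$. Give
$(u^ae_j)^\ast$ the degree $a+j+2$ and the weight $j\in\Z/p$. By transposition, $u$ and $x$ act on $W$ as
commuting operators of degrees $-1$ and $-2$, and of weights $0$ and $-1$.

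Let $E=\k[t]/(t^2)\otimes\bigwedge(\xi)$, with zero differential, where $t$ has degree $2$ and weight
$0$, and $\xi$ has degree $3$ and weight $1$. For $\lambda\in\k$, let $N_\lambda$ be the DG $E$-module
$E\otimes W$ with
\[
d(1\otimes v)=t\otimes uv+\xi\otimes(x+\lambda u^2)v .
\]
Let $A(\lambda)=E\oplus N_\lambda$ be the square-zero extension of $E$ by $N_\lambda$. It is a connected
CDGA of finite type. For $\lambda=0$ the differential preserves weights, and $A(0)$ is our example.

\emph{Step 2: all the $A(\lambda)$ are quasi-isomorphic.} Let $\widetilde E=\k[t]\otimes\bigwedge(w,\xi)$,
where $w$ has degree $3$ and $dw=-t^2$. Let $\widetilde N=\widetilde E\otimes W$, with
\[
d(1\otimes v)=t\otimes uv+w\otimes u^2v+\xi\otimes xv .
\]
Then $d^2(1\otimes v)=(t^2+dw)\otimes u^2v=0$, since the mixed terms cancel by graded commutativity. The
map $\widetilde E\to E$ that fixes $t$ and $\xi$ and sends $w$ to $\lambda\xi$ is a quasi-isomorphism of
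CDGAs. It induces a map $\widetilde N\to N_\lambda$, which is a quasi-isomorphism, as one sees by
filtering by the degree in $W$. So the square-zero extension $\widetilde E\oplus\widetilde N$ maps
quasi-isomorphically to every $A(\lambda)$.

\emph{Step 3: $A(-1)$ is formal.} Put $y=x-u^2$, and
\[
e'_i=\sum_{j=0}^i\binom ij(-u)^{i-j}e_j\qquad(0\le i\le p).
\]
The elements $e'_0,\dots,e'_{p-1}$ form a $\k[u]$-basis of $M$. Pascal's rule gives $ye'_i=ue'_{i+1}$ for
$i<p$, and in characteristic $p$ we have $e'_p=e_p+(-u)^pe_0=0$. Let $M_{(j)}$ be the span of
$u^je'_0,\dots,u^je'_{p-1}$. This makes $M$ a graded module over $R=\k[y,u]$, with $y$ and $u$ of degree
one, and the relations $ye'_i-ue'_{i+1}$ give a linear resolution
\[
0\longrightarrow R(-1)^p\longrightarrow R^p\longrightarrow M\longrightarrow0 .
\]
So $\Tor^R_i(\k,M)_{i+j}=0$ for $j>0$. Each $e'_i$ involves only monomials $u^ae_j$ with $a+j=i$, so $W$
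is the direct sum of the duals $W_{(j)}$ of the $M_{(j)}$. The complex $N_{-1}$ has the form
\[
\cdots\longrightarrow E\otimes W_{(2)}\longrightarrow E\otimes W_{(1)}\longrightarrow E\otimes W_{(0)},
\]
and it is the graded dual of the Koszul complex of $(u,y)$ on $M$. It is therefore exact except at the
last term. The projection onto the cokernel of the last arrow is an $E$-linear quasi-isomorphism onto a
module with zero differential. Hence $A(-1)$ is formal as a CDGA, and by Step~2 so is $A(0)$.

\emph{Step 4: the part of weight $0$.} Write $W_j$ for the part of $W$ of weight $j$. The part of $A(0)$
of weight $0$ is $\k[t]/(t^2)\otimes(\k\oplus W_0\oplus\xi W_{p-1})$. The map $x\colon W_0\to W_{p-1}$ is
the transpose of $u^ae_{p-1}\mapsto u^{a+p+1}e_0$. So it is onto, and its kernel is spanned by the
$v_a=(u^ae_0)^\ast$ with $0\le a\le p$. Consequently the part of weight $0$ is quasi-isomorphic to its
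subalgebra $A'$ with basis $1$, $t$, $v_a$, $tv_a$ ($0\le a\le p$), in which
\[
dv_0=0,\qquad dv_a=tv_{a-1}\quad(1\le a\le p).
\]
The cohomology of $A'$ has basis $1,t,v_0,tv_p$, and all products of classes of positive degree vanish.

The Massey product $\langle t,\dots,t,v_0\rangle$, with $p+1$ entries $t$, contains the nonzero class
$\pm tv_p$. Indeed, a defining system is given by $\pm v_1,\dots,\pm v_p$, with zeros in the positions
that involve only copies of $t$, two or more of them. On the other hand, in the algebra $H(A')$ with zero
differential, every defining system for classes of positive degree represents $0$. Quasi-isomorphisms
preserve Massey products as sets \cite[Thm.~1.5]{May}, so $A'$ is not formal as a DGA.
\end{proof}

If $\CC$ has an element of order $p$, we may regard the example as a $\CC$-graded algebra. So
\ref{A3} implies \ref{A1} in Theorem~\ref{thmx:graded}. The implication from \ref{A1} to \ref{A2} is
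Theorem~\ref{thm:graded}, and \ref{A2} implies \ref{A3} by restriction. This proves
Theorem~\ref{thmx:graded}.

\begin{remark}
For DGAs, the proof of Lemma~\ref{lem:char0} does not use that $\CC$ is abelian, if $P$ is read as the
projection onto homogeneous maps. So in characteristic zero Theorem~\ref{thm:graded} holds for DGAs
graded by any group. In characteristic $p$ we do not know which nonabelian groups are allowed. Nor do we
claim a positive result there for zigzags of strictly commutative algebras.
\end{remark}

\section{The cover principle and its converse}
\label{sec:cover}

This section proves Theorem~\ref{thmx:cover}. After describing the algebra of twisted cochains
(\S\ref{subsec:KP}), we show that its formality is governed by constructible sets of characters
(\S\ref{subsec:loci}). For a variety these sets are Galois invariant, and this forces them to contain
torsion points (\S\ref{subsec:galois}). The proof is assembled in \S\ref{subsec:converse}.

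\subsection{The algebra of twisted cochains}
\label{subsec:KP}
Let $X$ be a connected based space with the homotopy type of a finite CW-complex. Put $\Pi=H_1(X;\Z)$ and
$T=\Spec\Z[\Pi]$, so that $T(\k)=\Hom(\Pi,\k^\ast)$. Let $\k$ be algebraically closed. Rank-one local
systems trivialized at the base point have no automorphisms, so the isomorphisms
$\k_\rho\otimes\k_\sigma\cong\k_{\rho\sigma}$ are canonical. The cup product thus makes
$\bar C^\bullet(X;\k)$ a DGA graded by $T(\k)$. Up to homogeneous quasi-isomorphism, it may be computed
with singular cochains or with the simplicial cochains of a finite model of $X$.

If $\DD\subseteq T(\k)$ is a finite subgroup, its order is invertible in $\k$, and it is the character
group of the deck group of a connected finite abelian cover $X_\DD\to X$. Every connected finite abelian
cover of degree invertible in $\k$ arises in this way. As in \cite[Lem.~5.2]{Suciu}, the decomposition
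into eigenspaces of the deck group gives an isomorphism of DGAs
\begin{equation}
\label{eq:cover}
C^\bullet(X_\DD;\k)\cong\bar C^\bullet(X;\k)_\DD .
\end{equation}

A space $Y$ of finite type is \emph{formal over $\k$} if the DGA $C^\bullet(Y;\k)$ is formal. In
characteristic $p$ this is equivalent to formality over $\F_p$, by Lemmas~\ref{lem:birkhoff}\ref{b2}
and~\ref{lem:frobenius} with $\CC$ trivial. In characteristic zero, a CDGA is formal if and only if it is
formal as a DGA \cite{Saleh,CPRW}, and formality does not depend on the field \cite{HS}. So formality
over $\k$ is then formality in the usual sense. For the same reason, and by the de Rham theorem with
local coefficients, strong formality over $\C$ is the notion of \cite{KP}.

\subsection{The non-formality loci}
\label{subsec:loci}
Let $A$ be a $\CC$-graded DGA, with $B$, $b$, and $\beta$ as in \S\ref{subsec:isotopies}. Let
$\Sigma\subseteq\CC$ be a finite subset, and let $n\ge1$. A word $v_1\otimes\dots\otimes v_j$ with letters
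of degrees $\sigma_1,\dots,\sigma_j\in\CC$ is \emph{admissible} if $j\le n$ and
$\sigma_a\sigma_{a+1}\cdots\sigma_c\in\Sigma$ whenever $1\le a\le c\le j$. The admissible words span a
subcoalgebra $B_{\Sigma,n}$ of $B$. It is preserved by homogeneous coderivations and coalgebra maps,
because these merge blocks of consecutive letters.

\begin{definition}
The algebra $A$ is \emph{$(\Sigma,n)$-formal} if some homogeneous isotopy $g\in\GG(\k)$ satisfies
$g\beta=bg$ on $B_{\Sigma,n}$.
\end{definition}

\noindent This property is invariant under homogeneous isomorphisms of minimal models, and hence under
homogeneous quasi-isomorphisms. If $\Sigma$ lies in a subgroup $\DD$, it depends only on $A_\DD$.

\begin{lemma}
\label{lem:local}
Suppose that $\k$ is algebraically closed and that each $H(A_\sigma)$ is finite-dimensional. Then $A$ is
$\CC$-graded formal if and only if it is $(\Sigma,n)$-formal for all $\Sigma$ and $n$.
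\end{lemma}

\begin{proof}
Only sufficiency needs proof. Fix a basis of $V$ adapted to both gradings, and regard the matrix entries
of the components of a homogeneous isotopy as indeterminates. By the finiteness hypothesis, each basis
word contributes finitely many of them. The equation $g\beta=bg$ is then a system of polynomial
equations. Any finite set of basis words lies in some $B_{\Sigma,n}$, so every finite subsystem has a
solution. The equations therefore generate a proper ideal. If $K$ is the residue field of a maximal ideal
containing it, then $\TT^{\one}(K)\ne\emptyset$. Now apply Lemmas~\ref{lem:birkhoff}\ref{b2}
and~\ref{lem:dictionary}.
\end{proof}

\begin{lemma}
\label{lem:constructible}
For all $r,n\ge1$ there is a constructible subset $Z_{r,n}$ of the scheme $T^r$ with the following
property. For every algebraically closed field $\k$, a point $(\rho_1,\dots,\rho_r)\in T^r(\k)$ lies in
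$Z_{r,n}(\k)$ if and only if $\bar C^\bullet(X;\k)$ is not $(\{\rho_1,\dots,\rho_r\},n)$-formal.
\end{lemma}

\begin{proof}
Replace $X$ by a finite ordered simplicial complex, and trivialize the local systems over a spanning
tree. The complexes $C^\bullet(X;\k_\rho)$ then have a common basis. The matrices of the differential and
of the products $C^\bullet(X;\k_\rho)\otimes C^\bullet(X;\k_\sigma)\to C^\bullet(X;\k_{\rho\sigma})$ are
regular functions of the characters, defined over $\Z$.

Divide $T^r$ into finitely many locally closed strata, according to which of the equalities
$\rho_{i_1}\cdots\rho_{i_j}=\rho_i$ with $j\le n$ hold. On each stratum the set
$\Sigma=\{\rho_1,\dots,\rho_r\}$, and the sequences of degrees of admissible words, have a fixed
description in terms of indices. There are finitely many possibilities for the Betti numbers of the
complexes $C^\bullet(X;\k_\sigma)$ with $\sigma\in\Sigma$; fix one. A choice of contractions of these
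complexes onto standard graded spaces of those dimensions is a solution of finitely many polynomial
equations.

The value of a transferred operation on an admissible word is a sum over planar trees. Each subtree has
a block of consecutive letters as its leaves, so only the summands indexed by $\Sigma$ occur. Thus the
matrix of $b$ on $B_{\Sigma,n}$ is polynomial in the chosen contractions, with coefficients that are
regular on the stratum. It follows that $(\Sigma,n)$-formality, with the given Betti numbers, is the
solvability of a finite polynomial system. Its unknowns are the contractions and the components of $g$ on
admissible words, and it does not depend on $\k$. By Chevalley's theorem, the solvable locus is
constructible. Take for $Z_{r,n}$ the complement of the union of these finitely many loci.
\end{proof}

\subsection{Galois invariance}
\label{subsec:galois}
Now let $X$ be a connected complex variety. Choose a finitely generated field $F\subset\C$ over which $X$
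and its base point are defined. The group $\Gal(\overline F/F)$ acts on the profinite completion
$\widehat\Pi$, which is the abelianized \'etale fundamental group of $X$. For a prime $\ell$, it
therefore acts on
\[
U=\Hom(\Pi,\overline\Z_\ell^{\,\ast})=\Hom_{\mathrm{cont}}(\widehat\Pi,\Ql^{\,\ast})\subseteq T(\Ql).
\]
The subgroup $U$ is open for the $\ell$-adic topology. The action is by homeomorphisms, since it
preserves the distance $\sup_{\gamma\in\widehat\Pi}\lvert\rho(\gamma)-\sigma(\gamma)\rvert$, which defines
that topology. We write $W_\bullet$ for the weight filtration.

\begin{theorem}[Esnault--Kerz {\cite[Thm.~1.2]{EK}}]
\label{thm:EK}
Suppose that $W_0H^1(X;\Q)=0$. Let $S\subseteq T(\Ql)$ be a Zariski closed subset such that $S\cap U$ is
stable under an open subgroup of $\Gal(\overline F/F)$. Then every irreducible component of $S$ that
meets $U$ is the translate of a subtorus by a character of finite order.
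\end{theorem}

\noindent The hypothesis on weights holds when $X$ is normal \cite[\S1]{EK}. To apply the theorem we need
the Galois action on cochains, and not only on cohomology.

\begin{lemma}
\label{lem:galois}
The set $Z_{r,n}(\Ql)\cap U^r$ is stable under $\Gal(\overline F/F)$.
\end{lemma}

\begin{proof}
Finitely many elements of $U$ lie in $\DD=\Hom(\Pi,\OO^\ast)$, where $\OO$ is the ring of integers of
some finite extension of $\Q_\ell$. The group $\DD$ is Galois stable. We construct a $\DD$-graded DGA
$A$, joined to $\bar C^\bullet(X;\Ql)_\DD$ by homogeneous quasi-isomorphisms, such that each
$\gamma\in\Gal(\overline F/F)$ lifts to an automorphism of $A$ carrying $A_\rho$ onto $A_{\gamma\rho}$.
Then $A$ is $(\Sigma,n)$-formal if and only if it is $(\gamma\Sigma,n)$-formal, and the lemma follows.

For $\rho\in\DD$ and $j\ge1$, let $L_{\rho,j}$ be the locally constant \'etale sheaf of free
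$\OO/\ell^j$-modules of rank one with monodromy $\rho$, trivialized at the base point. For a sheaf $L$ in
the \'etale or the analytic topology, let $G_{\mathrm{et}}(L)$ or $G_{\mathrm{an}}(L)$ be the complex of
global sections of its cosimplicial Godement resolution. In both topologies we form the resolution with
respect to the closed points of $X$, which are a conservative family of points. The two functors are
exact and compute sheaf cohomology, and the Alexander--Whitney formula gives them associative products
$G(L)\otimes G(L')\to G(L\otimes L')$. Put
\[
A=\bigoplus_{\rho\in\DD}\Big(\varprojlim_jG_{\mathrm{et}}(L_{\rho,j})\Big)\otimes_\OO\Ql .
\]
Extend $\gamma$ to an automorphism of $\C$. It induces an automorphism of the scheme $X$, which permutes
the closed points and fixes the base point. This automorphism carries $L_{\rho,j}$ to $L_{\gamma\rho,j}$,
compatibly with products and with reduction in $j$, since the trivialized sheaves have no automorphisms.
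It thus induces the required $\Ql$-linear automorphism of $A$.

For $L=L_{\rho,j}$, let $\mathcal S^\bullet(L)$ be the sheafified complex of singular cochains with
coefficients in $L$. There are natural maps, compatible with products,
\[
G_{\mathrm{et}}(L)\longrightarrow G_{\mathrm{an}}(L)\longrightarrow
\Tot G_{\mathrm{an}}\big(\mathcal S^\bullet(L)\big)\longleftarrow C^\bullet(X;L).
\]
The first is a quasi-isomorphism by Artin's comparison theorem \cite[Exp.~XVI, Thm.~4.1]{SGA4}. The other
two are quasi-isomorphisms by the usual comparison of sheaf cohomology with singular cohomology. As $j$
varies, all four terms form inverse systems with surjective transition maps, so the three maps remain
quasi-isomorphisms in the limit. The limit of the last term is $C^\bullet(X;\OO_\rho)$. Since $X$ has the
homotopy type of a finite complex, the map
$C^\bullet(X;\OO_\rho)\otimes_\OO\Ql\to C^\bullet(X;(\Ql)_\rho)$ is a quasi-isomorphism. Summing over
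$\rho\in\DD$ gives the zigzag.
\end{proof}

\begin{proposition}
\label{prop:torsion-point}
Let $X$ be a connected complex variety with $W_0H^1(X;\Q)=0$, and let $\k$ be algebraically closed of
characteristic zero. If $Z_{r,n}(\k)$ is nonempty, then it contains a point of finite order.
\end{proposition}

\begin{proof}
The set $Z=Z_{r,n}$ is constructible and has a point in characteristic zero, so it has a point $z$ over
$\overline\Q$. The values of the characters in $z$ form a finitely generated group of algebraic numbers.
Hence $z\in U^r$ for a suitable prime $\ell$ and embedding $\overline\Q\subset\Ql$.

Let $S$ be the Zariski closure of $Z(\Ql)$. It is also its $\ell$-adic closure. Indeed, every point of
$S$ is the image of a point of a smooth curve that maps into $Z$ away from a finite set, and a smooth
curve has no isolated $\ell$-adic points. As $U^r$ is open, $S\cap U^r$ is the closure of
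$Z(\Ql)\cap U^r$ in $U^r$. By Lemma~\ref{lem:galois} and continuity, it is Galois stable.

Apply Theorem~\ref{thm:EK} to the variety $X^r$. Its character group is $T^r$, with the diagonal Galois
action, and $W_0H^1(X^r;\Q)=0$. A component $S'$ of $S$ through $z$ is therefore a torsion translate of a
subtorus, so points of finite order are Zariski dense in $S'$. Being constructible and dense in $S$, the
set $Z(\Ql)$ contains a nonempty Zariski open subset of $S'$. It thus contains a point of finite order.
That point is defined over $\overline\Q$, and so it gives a point of $Z(\k)$.
\end{proof}

\subsection{The equivalence}
\label{subsec:converse}

\begin{theorem}
\label{thm:cover}
Let $X$ be a connected space with the homotopy type of a finite CW-complex, and let $\k$ be an
algebraically closed field. If $\k$ has characteristic zero, assume that $X$ is homotopy equivalent to a
complex variety with $W_0H^1=0$, for instance a normal one. Then the following are equivalent.
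\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt]
\item \label{c1} $X$ is strongly formal over $\k$.
\item \label{c2} Every connected finite abelian cover of $X$ of degree invertible in $\k$ is formal over
$\k$.
\item \label{c3} $Z_{r,n}(\k)=\emptyset$ for all $r$ and $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{c1}$\Rightarrow$\ref{c2}. In characteristic $p$ the group $\k^\ast$ has no element of order $p$, and
so neither has $T(\k)$. Theorem~\ref{thm:graded} therefore applies to $\bar C^\bullet(X;\k)$ in every
characteristic, and \eqref{eq:cover} gives \ref{c2}.

\ref{c2}$\Rightarrow$\ref{c3}. Suppose that $Z_{r,n}(\k)\ne\emptyset$. Then it contains a point
$(\rho_1,\dots,\rho_r)$ of finite order. In characteristic zero this is
Proposition~\ref{prop:torsion-point}. In characteristic $p$, the constructible set $Z_{r,n}$ has a point
over $\Fb$, and every element of $T(\Fb)$ has finite order. Let $\DD$ be the finite group generated by
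the $\rho_i$. By \ref{c2} and \eqref{eq:cover}, the DGA $\bar C^\bullet(X;\k)_\DD$ is formal. By
Theorem~\ref{thm:graded} it is $\DD$-graded formal, and hence $(\{\rho_1,\dots,\rho_r\},n)$-formal. This
contradicts the definition of $Z_{r,n}$.

\ref{c3}$\Rightarrow$\ref{c1}. This is Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}
The hypothesis on weights cannot be omitted, even for varieties. Realize a finite simplicial complex
inside a standard simplex, and take the union of the complex affine spans of its simplices. By the nerve
theorem, this affine variety has the homotopy type of the complex. So the $3$-manifold of
\cite[Prop.~6.12]{Suciu}, which satisfies \ref{c2} but not \ref{c1} over $\C$, is homotopy equivalent to a
reducible affine variety.
\end{remark}

\section{Applications}
\label{sec:appl}

We apply Theorem~\ref{thm:cover} to singular projective varieties, to arrangement complements, and to
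arbitrary finite complexes. Formality and strong formality are understood over $\C$ unless a field is
named.

\subsection{Singular projective varieties}
Kohno and Pajitnov proved that compact K\"ahler manifolds are strongly formal \cite[Thm.~6.5]{KP}, using
Hodge theory with local coefficients. Theorem~\ref{thm:cover} requires only constant coefficients, and so
it reaches singular spaces.

\begin{corollary}
\label{cor:singular}
A connected normal projective variety $X$ of dimension $m$ is strongly formal in each of the following
cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item $m=2$.
\item The singularities of $X$ are isolated and have $(m-2)$-connected links, as do isolated complete
intersection singularities.
\item $X$ is a rational homology manifold, as it is when it has only quotient singularities.
\end{enumerate}
\end{corollary}

\begin{proof}
Varieties of each of these three kinds are formal; see Chataur and Cirici \cite[\S\S3--4]{CC}. By the
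Riemann existence theorem, a connected finite cover of $X$ is a projective variety. It is locally
analytically isomorphic to $X$, and so it is of the same kind. Now apply Theorem~\ref{thm:cover}.
\end{proof}

\noindent For these varieties, then, the twisted tangent cone theorem \cite[Thm.~6.7]{Suciu} holds at
every character, and the monodromy of every infinite cyclic cover is semisimple on the torsion of its
complex homology \cite[Prop.~7.7]{Suciu}.

\subsection{Arrangement complements}
The failure of strong formality for the braid arrangement is obtained in \cite[Prop.~7.4]{Suciu} from a
Massey product of Narkawicz at characters of infinite order. Theorem~\ref{thm:cover} shows that every such
failure is also visible on a finite cover.

\begin{corollary}
\label{cor:arr}
The complement of a complex hyperplane arrangement is strongly formal if and only if all of its connected
finite abelian covers are formal. In particular:
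\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item If a central arrangement has a localization with the intersection lattice of the rank-three braid
arrangement, then some finite abelian cover of its complement is not formal.
\item For the graphic arrangement of a chordal graph, all finite abelian covers of the complement are
formal if and only if the graph does not contain $K_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
The complement is a smooth variety. Combine Theorem~\ref{thm:cover} with
\cite[Cor.~8.8 and Thm.~8.10]{Suciu}, which decide strong formality in the two cases.
\end{proof}

\noindent The proof of Proposition~\ref{prop:torsion-point} gives no bound on the degree of a non-formal
cover.

\subsection{Arbitrary finite complexes}
Without an algebraic structure, the converse of the cover principle survives in a modular form.

\begin{corollary}
\label{cor:modp}
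Let $X$ be a connected finite CW-complex that is not strongly formal. Then, for all but finitely many
primes $p$, some connected finite abelian cover of $X$ of degree prime to $p$ is not formal over $\F_p$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:local}, some $Z_{r,n}(\C)$ is nonempty. The image of $Z_{r,n}$ in $\Spec\Z$ is
constructible and contains the generic point, so it contains all but finitely many primes $p$. For these
primes $Z_{r,n}(\Fb)\ne\emptyset$, and Theorem~\ref{thm:cover} with $\k=\Fb$ provides the cover.
\end{proof}

\end{document}
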